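\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{ai}{AI Declaration}

\title{A Short Disproof of the List Total Colouring Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noel recently found a cubic graph on $20$ vertices whose total chromatic number is four and whose list total chromatic number is five. We give a simpler proof that such a graph exists. Our example is bipartite, and its lists force the colour of a single edge into two disjoint sets. Deleting one edge from it leaves a planar counterexample to the List Total Colouring Conjecture.
\end{abstract}

\section{Introduction}

In a \emph{total colouring} of a graph $G$, the vertices and the edges are coloured so that any two adjacent or incident elements have distinct colours. The least number of colours that suffices is the \emph{total chromatic number} $\chi''(G)$. The \emph{list total chromatic number} $\chi''_\ell(G)$ is the least $k$ such that, whenever every vertex and edge is given a list of $k$ colours, a total colouring can be chosen from the lists.

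The \emph{List Total Colouring Conjecture}~\cite{BKW97,JMS98,HJ99} asserted that these two parameters are always equal. Noel~\cite{Noel26} refuted it in the following form.

\begin{thm}[Noel~\cite{Noel26}]
\label{th:main}
Some simple cubic graph $G$ with $20$ vertices has $\chi''(G)=4$ and $\chi''_\ell(G)=5$.
\end{thm}

Noel's graph arises from $K_4$ by replacing each vertex with a copy of $K_{2,3}$. His proof attaches a pair of colours to each copy, shows that the four pairs intersect pairwise, deduces that they have a common element, and then excludes every candidate for this element. Cames van Batenburg, Goedgebeur, Mazzuoccolo and Negrini~\cite{CGMN26} extended the construction to all degrees $t\geq3$ and shortened the argument. In their proof, a central copy passes its colour on to two of the three others, and the edge between those two is then shown to have no colour available. Both proofs rely on all six edges of a (possibly subdivided) $K_4$.

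We show that it is simpler to put the four copies in a row. The two copies on one side force the middle edge to have colour $1$ or $2$, and the two on the other side force it to have colour $3$ or $4$. No cases have to be distinguished. The new arrangement also makes the other two parts of the theorem easy. The total $4$-colouring is given by one formula. Moreover, the graph is bipartite, so the bound $\chi''_\ell(G)\leq5$, which is quoted from~\cite{JMS98} in~\cite{Noel26} and proved by the Alon--Tarsi method in~\cite{CGMN26}, is immediate from the following classical theorem. It is the only outside result that we use.

\begin{thm}[Galvin~\cite{Galvin95}]
\label{th:galvin}
If every edge of a bipartite graph of maximum degree $\Delta$ has a list of at least $\Delta$ colours, then a proper edge colouring can be chosen from the lists.
\end{thm}

What is new here is the arrangement of the copies, together with the lists. The use of $K_{2,3}$ with one list on all of its elements is taken from~\cite{Noel26}, and the colouring inside each copy is the one in~\cite{Noel26,CGMN26}. Lemma~\ref{lem:block} below is also contained in those papers; we prove it in full by a condensed version of their argument. The rigidity of $K_{2,3}$ had been exploited earlier for total colourings without lists~\cite{MS94,DFMPSS16}. Lists made of pairs of colours appear in~\cite{CGMN26}, and ours follow the pattern of the standard lists showing that $K_{2,4}$ is not $2$-choosable~\cite{ERT80}.

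The next section contains the proof of Theorem~\ref{th:main}.

\section{The Counterexample}

For $1\leq i\leq4$, let the \emph{block} $B_i$ be a copy of $K_{2,3}$ in which two \emph{private} vertices $a_i,b_i$ are joined to three \emph{terminals} $v_{3i-2},v_{3i-1},v_{3i}$. Form $G$ from these four disjoint blocks by adding the six \emph{cross edges}
\[
v_2v_4,\quad v_3v_5,\quad v_6v_7,\quad v_8v_{10},\quad v_9v_{11},\quad v_{12}v_1;
\]
see Figure~\ref{fig:G}. Every terminal lies on exactly one cross edge, so $G$ is a simple cubic graph with $20$ vertices. It is bipartite, since every cross edge joins a terminal of $B_1$ or $B_3$ to a terminal of $B_2$ or $B_4$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=1.15cm,y=0.85cm,
  vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=6.5mm,font=\footnotesize},
  lst/.style={above,font=\small}]
  \fill[black!8,rounded corners] (-4.9,-3.7) rectangle (-1.4,3.7);
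  \fill[black!8,rounded corners] (1.4,-3.7) rectangle (4.9,3.7);
  \foreach \n/\x/\y in {1/-2/1,2/-2/3,3/-2/2,4/2/3,5/2/2,6/2/1,7/2/-1,8/2/-2,9/2/-3,10/-2/-2,11/-2/-3,12/-2/-1}{
    \node[vx] (v\n) at (\x,\y) {$v_{\n}$};}
  \foreach \m/\x/\ya/\yb in {1/-4.2/2.7/1.3,2/4.2/2.7/1.3,3/4.2/-1.3/-2.7,4/-4.2/-1.3/-2.7}{
    \node[vx] (a\m) at (\x,\ya) {$a_{\m}$};
    \node[vx] (b\m) at (\x,\yb) {$b_{\m}$};}
  \foreach \m/\n in {1/1,1/2,1/3,2/4,2/5,2/6,3/7,3/8,3/9,4/10,4/11,4/12}{
    \draw (a\m) -- (v\n);
    \draw (b\m) -- (v\n);}
  \draw[very thick] (v2) -- node[lst] {$\{1,2,5,6\}$} (v4);
  \draw[very thick] (v3) -- node[lst] {$\{1,2,7,8\}$} (v5);
  \draw[very thick] (v10) -- node[lst] {$\{3,4,5,6\}$} (v8);
  \draw[very thick] (v11) -- node[lst] {$\{3,4,7,8\}$} (v9);
  \draw[very thick] (v6) -- (v7);
  \draw[very thick] (v12) -- (v1);
  \node at (-5.4,2) {$B_1$};
  \node at (5.4,2) {$B_2$};
  \node at (5.4,-2) {$B_3$};
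  \node at (-5.4,-2) {$B_4$};
  \node at (-3.5,0) {$\{5,6,7,8\}$};
  \node at (3.5,0) {$\{1,2,3,4\}$};
\end{tikzpicture}
\caption{The graph $G$, with cross edges in bold, and its lists. All vertices and edges lying within a shaded region have the list written in that region.}
\label{fig:G}
\end{figure}

A vertex and its three edges need four colours, so $\chi''(G)\geq4$. For equality, use the colours $\mathbb{Z}_3\cup\{\infty\}$. Give $\infty$ to the private vertices and the cross edges and, for each terminal $v_j$ of each block $B_i$, colour
\[
v_j,\quad a_iv_j,\quad b_iv_j\qquad\text{with}\qquad j,\quad j+1,\quad j+2 \pmod 3,
\]
respectively. Then every vertex, together with its three edges, carries all four colours. Adjacent vertices also differ, because no terminal has colour $\infty$ and the two indices on a cross edge are never congruent modulo $3$. Hence $\chi''(G)=4$.

The bound $\chi''_\ell(G)\leq5$ follows by a standard reduction. Given lists of size five, colour the vertices greedily, and delete from the list of each edge the colours of its two ends. At least three colours remain on each edge, so Theorem~\ref{th:galvin} completes the colouring.

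It remains to find lists of size four that admit no total colouring. Give the list $\{1,2,3,4\}$ to $v_6v_7$ and to all vertices and edges of $B_2$ and $B_3$. Give the list $\{5,6,7,8\}$ to $v_{12}v_1$ and to all vertices and edges of $B_1$ and $B_4$. The other four edges have the lists
\[
\begin{aligned}
L(v_2v_4)&=\{1,2,5,6\}, &\qquad L(v_8v_{10})&=\{3,4,5,6\},\\
L(v_3v_5)&=\{1,2,7,8\}, &\qquad L(v_9v_{11})&=\{3,4,7,8\}.
\end{aligned}
\]
We need one fact about the blocks.

\begin{lem}
\label{lem:block}
Suppose that, in a total colouring of $G$, the vertices and edges of a block $B$ take their colours from a set $S$ of size four. Then at most one colour of $S$ appears on the cross edges meeting $B$.
\end{lem}

\begin{proof}
Let $v$ be a terminal of $B$, and let $x$ be its colour. Each private vertex of $B$, together with its three edges, carries all four colours of $S$. Being adjacent to $v$, it is not itself coloured $x$, so one of its edges is. These two edges of colour $x$ are disjoint and avoid $v$, so they cover the other two terminals. Thus $x$ appears on no other terminal of $B$ and on no cross edge meeting $B$. As $v$ was arbitrary, the terminals have three distinct colours of $S$, all of them missing from these cross edges.
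\end{proof}

Suppose now that $G$ has a total colouring from the lists. By Lemma~\ref{lem:block} for $B_1$, we cannot have both $v_2v_4$ coloured from $\{5,6\}$ and $v_3v_5$ coloured from $\{7,8\}$. So one of these edges has colour $1$ or $2$. By the lemma for $B_2$, the edge $v_6v_7$ has that same colour, $1$ or $2$. The same reasoning for $B_4$ and $B_3$ shows that $v_6v_7$ has colour $3$ or $4$. This contradiction gives $\chi''_\ell(G)=5$ and proves Theorem~\ref{th:main}.\qed

\medskip

We close with a by-product. The edge $v_{12}v_1$ played no part in the contradiction, so $G'=G-v_{12}v_1$ also has $\chi''(G')=4$ and $\chi''_\ell(G')=5$. This graph is planar. Indeed, $K_{2,3}$ has a plane drawing with any two prescribed terminals on the outer face, so two blocks joined by two cross edges form a planar graph, and $G'$ consists of two such graphs joined by the bridge $v_6v_7$. The conjecture therefore fails even for planar bipartite graphs of maximum degree three. By contrast, the counterexamples in~\cite{Noel26,CGMN26} have $K_{3,3}$ as a minor, and Woodall~\cite{Woodall06} proved the conjecture for graphs of maximum degree three with no $K_4$ minor. We do not know whether there is a counterexample with fewer than $20$ vertices.

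\begin{ai}
The proof and the text of this note were produced by an AI system. No step depends on a computer calculation.
\end{ai}

\end{document}
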